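\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, hmargin=2.5cm, vmargin={3cm, 3cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}

\title[Overcrowding for hyperbolic Gaussian analytic functions]{A short proof of the overcrowding estimate for hyperbolic Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n_L(r)$ count the zeros of the hyperbolic Gaussian analytic function of intensity $L>0$ in the disk of radius $r$. Mor Waknin proved that $-\log\P[n_L(r)\ge V]$ has order $(1-r)V^2$ once $V\ge\frac{C_L}{1-r}\log\frac1{1-r}$. We give a short, self-contained proof of this theorem. It uses the theorem of Rouch\'e, the formula and the inequality of Jensen, and the determinant of the Fourier matrix. The same argument identifies the leading term, which is $V^2\log\frac1r$ for every $L$.
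\end{abstract}

\maketitle

\section{Introduction}

For $L>0$, the hyperbolic Gaussian analytic function (GAF) is the random series
\[
f_L(z)=\sum_{n\ge0}a_n\xi_nz^n,\qquad a_n=\sqrt{\frac{L(L+1)\cdots(L+n-1)}{n!}},\qquad |z|<1,
\]
with independent standard complex Gaussian coefficients $\xi_n$. The law of its zero set is preserved by the automorphisms of the unit disk \cite[Chapter~2]{HKPV}. Write $n_L(r)$ for the number of zeros in $\{|z|\le r\}$, counted with multiplicity. Its mean is $Lr^2/(1-r^2)$, and its variance $v_L(r)$ is at least $c_L/(1-r)$ for $r$ near $1$, by the asymptotics of Buckley \cite{Buckley}.

The overcrowding problem asks how unlikely it is that $n_L(r)$ is far above its mean. Krishnapur \cite{Krishnapur} studied it for fixed $r$. The main theorem of Mor Waknin \cite[Theorem~1.2]{MW} gives the order of decay uniformly as $r\uparrow1$. Our purpose is to give a simple proof of that theorem, which we state with explicit constants.

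\begin{theorem}[Mor Waknin]\label{thm:MW}
For each $L>0$ there is $C_L>0$ with the following property. If $r\in[\frac12,1)$ and
\begin{equation}\label{eq:range}
V\ge\frac{C_L}{1-r}\log\frac1{1-r},
\end{equation}
then
\[
\tfrac12(1-r)V^2\le-\log\P[n_L(r)\ge V]\le\tfrac52(1-r)V^2 .
\]
\end{theorem}

It is convenient to prove a more precise estimate, in which no relation between $r$ and $V$ is assumed. Condition \eqref{eq:range} is then needed only to make the error term smaller than the main term.

\begin{theorem}\label{thm:sharp}
For each $L>0$ there is $A_L>0$ such that, for all $r\in(0,1)$ and $V\ge2$,
\[
\Bigl|\log\P[n_L(r)\ge V]+V^2\log\frac1r\Bigr|\le A_L\,V\log\frac Vr .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $L>0$. For fixed $r\in(0,1)$,
\[
-\log\P[n_L(r)\ge V]\sim V^2\log\frac1r,\qquad V\to\infty.
\]
For fixed $\alpha>1$ and $t>0$,
\[
-\log\P[n_L(r)\ge t\,v_L(r)^\alpha]\sim t^2(1-r)\,v_L(r)^{2\alpha},\qquad r\uparrow1.
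\]
\end{corollary}

All three statements are proved in Section~\ref{sec:proof}.

\subsection{Related works}

\subsubsection{The determinantal case}
Peres and Vir\'ag \cite{PV} showed that the zeros of $f_1$ are determinantal, and that $n_1(r)$ is distributed as a sum of independent Bernoulli variables with means $r^{2k}$, $k\ge1$. This description gives sharp overcrowding asymptotics for $L=1$, both for fixed $r$ \cite{Krishnapur} and as $r\uparrow1$ \cite[Theorem~1.1]{MW}. The latter is a separate result, which also covers smaller deviations, and we do not reprove it. Corollary~\ref{cor} agrees with its case $\alpha>1$, since $v_1(r)\sim\frac1{4(1-r)}$. To our knowledge, the leading constant in Corollary~\ref{cor} is new for $L\neq1$.

\subsubsection{Overcrowding estimates}
For fixed $r$ and any $L$, Krishnapur \cite{Krishnapur} bounded $\P[n_L(r)\ge m]$ from below by $r^{m(m+1)}e^{-O(m\log m)}$, by making the $m$-th term of the series dominate the rest. He obtained an upper bound of the form $Ce^{-\beta(r)m^2}$ from Jensen's formula, which reduces the question to the lower tail of the mean of $\log|f_L|$ over a circle. He conjectured that the lower bound is tight. Theorem~\ref{thm:MW} confirmed this up to a constant factor in the exponent, and Corollary~\ref{cor} confirms it with the constant.

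We keep both of Krishnapur's starting points, as does \cite{MW}. In the lower bound we use a single event whose probability is an explicit product, where \cite{MW} uses four.

\subsubsection{Hole probability}
Two ingredients of our upper bound come from work on the hole probability. Building on Sodin and Tsirelson \cite{ST}, Nishry \cite{Nishry} sampled a GAF at equally spaced points of a circle, discarded the event that it is large, and bounded the joint density of the samples through a Vandermonde determinant. Buckley, Nishry, Peled and Sodin \cite{BNPS} applied Markov's inequality to the product of such samples, raised to a power slightly above $-2$. Lemma~\ref{lem:moment} below is an elementary combination of these two ideas.

\subsubsection{Passing from the circle to the samples}
This step takes up most of the upper bound in \cite{MW}. There one selects a rotation of the sample points for which the average of $\log|f_L|$ over the samples is small. One then shows that it stays small on a short arc of rotations, and applies Fubini's theorem. This requires a derivative bound from the Poisson--Jensen formula, a zero-free annulus, a lower bound for the maximum modulus, and a measurable choice of the rotation. The papers \cite{Nishry,BNPS} have discretization lemmas of their own.

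Our main simplification is to exponentiate first and then average over \emph{all} rotations. By the concavity of the logarithm, the whole passage becomes the single line \eqref{eq:key}, and it has no error term. We also apply Jensen's formula with outer radius $1-1/m$, where $m=\lceil V\rceil$. As this radius does not depend on $r$, the estimates are automatically uniform in $r$.

\subsection{Notation}
\begin{itemize}
\item[--] We fix $L$ and write $f=f_L$. Positive constants depending only on $L$ are denoted by $c_L$, and may differ between occurrences.
\item[--] $\T$ is the unit circle and $\mu$ is its uniform probability measure. Integrals over $\C$ and densities on $\C^m$ refer to Lebesgue measure.
\item[--] Each $\xi_n$ has density $\pi^{-1}e^{-|w|^2}$. Thus $\P[|\xi_n|^2>x]=e^{-x}$ for $x\ge0$, and $\E e^{-\lambda|\xi_n|^2}=(1+\lambda)^{-1}$ for $\lambda>-1$.
\end{itemize}

\section{Proof of Theorems \ref{thm:MW} and \ref{thm:sharp}}\label{sec:proof}

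Fix $r\in(0,1)$ and an integer $m\ge2$. Both bounds use the parameters
\[
R=1-\frac1m,\qquad a=\min_{0\le n\le m}a_n,\qquad B=\sum_{n\ge0}a_nR^n,\qquad K=\Bigl(\frac{4B}{a}\Bigr)^2 .
\]
Note that $R^m\ge\frac14$ and $B\ge a$. We have $a_0=1$, and $a_n^2=\frac Ln\prod_{k=1}^{n-1}\frac{L+k}{k}\ge\frac Ln$ for $n\ge1$. Also $\sum_n a_n^2R^n=(1-R)^{-L}=m^L$ and $\sum_nR^n=m$, so $B^2\le m^{L+1}$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:K}
16\le K\le c_L\,m^{L+2}.
\end{equation}
Nothing else about the coefficients $a_n$ will be used.

\subsection{Lower Bound}

\begin{claim}\label{claim:lower}
$\P[n_L(r)\ge m]\ge(4eK^4)^{-m}\,r^{m(m+1)}$.
\end{claim}

\begin{proof}
Put $\rho=rK^{-1/m}$ and
\[
S=K\sum_{n\ne m}\rho^{2(n-m)}|\xi_n|^2 .
\]
On the circle $|z|=\rho R$ we have
\[
|f(z)-a_m\xi_mz^m|\le B\sup_{n\ne m}\rho^n|\xi_n|\le\tfrac14a\rho^m\sqrt S,
\qquad
|a_m\xi_mz^m|\ge\tfrac14a\rho^m|\xi_m| .
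\]
So if $|\xi_m|^2>S$, then by Rouch\'e's theorem $f$ has $m$ zeros inside this circle, whose radius is less than $r$. Since $S$ is independent of $\xi_m$,
\[
\P[n_L(r)\ge m]\ge\P\bigl[|\xi_m|^2>S\bigr]=\E e^{-S}
=\prod_{k=1}^{m}\frac1{1+K\rho^{-2k}}\;\prod_{k=1}^\infty\frac1{1+K\rho^{2k}} .
\]
For $k\le m$ we have $1+K\rho^{-2k}\le2K^3r^{-2k}$ and $1+K\rho^{2k}\le2K$. The factors with $k\le m$ therefore contribute at least $(4K^4)^{-m}r^{m(m+1)}$. For $k>m$ we have $K\rho^{2k}\le K^{-k/m}\le e^{-k/m}$. Since $\sum_{k\ge1}e^{-k/m}\le m$, the remaining factors contribute at least $e^{-m}$.
\end{proof}

\subsection{Upper Bound}

\begin{claim}\label{claim:upper}
$\P[n_L(r)\ge m]\le(9m^2K/r^2)^m\,r^{m^2}$.
\end{claim}

\begin{proof}
If $r\ge R$, then $r^{m^2}\ge4^{-m}$ and the right-hand side exceeds $1$. So assume that $r<R$.

We first discard the event that $f$ is large. Put
\[
Y=\sum_{n\ge0}a_nR^n|\xi_n|,\qquad M=\frac{2mB}{r}.
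\]
As $Y/B$ is a convex combination of the $|\xi_n|$ and $x\mapsto e^{x^2/2}$ is convex, we have $\E e^{(Y/B)^2/2}\le\E e^{|\xi_0|^2/2}=2$. By Markov's inequality,
\begin{equation}\label{eq:large}
\P[Y>M]\le2e^{-2m^2/r^2}\le e^{-m^2/r}\le r^{m^2}.
\end{equation}

Let $g=f/M$ and $Z=\{n_L(r)\ge m,\ Y\le M\}$. On $Z$ we have $|g|\le1$ in $\{|z|\le R\}$, so Jensen's formula gives
\begin{equation}\label{eq:jensen}
\int_\T\log|g(r\zeta)|\,d\mu(\zeta)
=\int_\T\log|g(R\zeta)|\,d\mu(\zeta)-\int_r^R\frac{n_L(s)}s\,ds
\le m\log\frac rR\le\log(4r^m).
\end{equation}
Set $p=2-\frac1m$ and $\omega=e^{2\pi i/m}$. For $w\in\C$ and $\zeta\in\T$ define
\[
\varphi(w)=|w|^{-p}\,\mathbf 1_{\{|w|\le1\}},\qquad
\Phi(\zeta)=\prod_{j=0}^{m-1}\varphi\bigl(g(r\omega^j\zeta)\bigr),
\]
with $\varphi(0)=+\infty$. On $Z$ all the indicators equal $1$. Jensen's inequality, the rotation invariance of $\mu$ and \eqref{eq:jensen} then show that, on $Z$,
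\begin{equation}\label{eq:key}
\int_\T\Phi\,d\mu\ge\exp\int_\T\log\Phi\,d\mu
=\exp\Bigl(-pm\int_\T\log|g(r\zeta)|\,d\mu(\zeta)\Bigr)\ge(4r^m)^{-(2m-1)}.
\end{equation}
It remains to bound the expectation of the left-hand side.

\begin{lemma}\label{lem:moment}
For every $\zeta\in\T$ we have $\E\,\Phi(\zeta)\le(2M^2/a^2)^m\,r^{-m(m-1)}$.
\end{lemma}

By \eqref{eq:key}, Markov's inequality, Tonelli's theorem and the lemma,
\[
\P[Z]\le(4r^m)^{2m-1}\int_\T\E\,\Phi(\zeta)\,d\mu(\zeta)
\le\Bigl(\frac{32M^2}{a^2}\Bigr)^mr^{m^2}
=\Bigl(\frac{8m^2K}{r^2}\Bigr)^mr^{m^2}.
\]
Adding \eqref{eq:large} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Condition on all $\xi_n$ with $n\ge m$. The vector $X=\bigl(g(r\omega^j\zeta)\bigr)_{0\le j<m}$ is then a fixed translate of the image of $(\xi_0,\dots,\xi_{m-1})$ under the matrix
\[
T=\bigl(\omega^{jn}\,a_n(r\zeta)^n/M\bigr)_{0\le j,n<m}.
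\]
The Fourier matrix $(\omega^{jn}/\sqrt m)$ is unitary, so
\[
|\det T|^2=m^m\prod_{n=0}^{m-1}\frac{a_n^2r^{2n}}{M^2}\ge\Bigl(\frac{ma^2}{M^2}\Bigr)^mr^{m(m-1)}.
\]
The density of $(\xi_0,\dots,\xi_{m-1})$ is at most $\pi^{-m}$, and the real Jacobian of $T$ is $|\det T|^2$. Hence the conditional density of $X$ is at most $\pi^{-m}|\det T|^{-2}$. Since $\int_\C\varphi=2\pi/(2-p)=2\pi m$, we obtain
\[
\E\,\Phi(\zeta)\le\frac{(2\pi m)^m}{\pi^m|\det T|^2}\le\Bigl(\frac{2M^2}{a^2}\Bigr)^mr^{-m(m-1)}.\qedhere
\]
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $m=\lceil V\rceil$, so that $\{n_L(r)\ge V\}=\{n_L(r)\ge m\}$. Claims~\ref{claim:lower} and~\ref{claim:upper}, together with \eqref{eq:K}, give
\[
\Bigl|\log\P[n_L(r)\ge V]+m^2\log\frac1r\Bigr|\le c_L\,m\log\frac mr .
\]
The theorem follows because $V\ge2$, $m\le2V$ and $0\le m^2-V^2\le3V$.
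\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Write $\delta=1-r\le\frac12$ and $x=\delta V$. Condition \eqref{eq:range} says that $x\ge C_L\log\frac1\delta$. In particular $x\ge C_L\log2$, and $V\ge2$ if $C_L\ge2$. Moreover,
\[
\log\frac Vr\le\log(2x)+\log\frac1\delta\le\log(2x)+\frac x{C_L}.
\]
Choose $C_L\ge2$ so large that the last expression is at most $x/(2A_L)$ for all $x\ge C_L\log2$. The error in Theorem~\ref{thm:sharp} is then at most $\frac12\delta V^2$. Since $\delta\le\log\frac1r\le2\delta$, the main term lies between $\delta V^2$ and $2\delta V^2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement is immediate from Theorem~\ref{thm:sharp}. For the second, take $V=t\,v_L(r)^\alpha$. The bound $v_L(r)\ge c_L/(1-r)$ shows that $V\to\infty$ and that $(1-r)V$ is at least a constant times $V^{1-1/\alpha}$. Thus $V\log(V/r)=o\bigl((1-r)V^2\bigr)$, while $\log\frac1r\sim1-r$.
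\end{proof}

\end{document}
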